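\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\Var}{\operatorname{Var}}

\title{Three independent predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Conditional probability, coherent opinions, triple systems, sum of squares of degrees, disjoint pairs}
\subjclass[2020]{60E15, 05D05}

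\begin{document}

\begin{abstract}
Three experts predict the same event, and their predictions are independent and identically distributed. We find the largest possible variance of a prediction, for every value of the prior probability. This gives the asymptotic solution, for triple systems of every density, of Ahlswede's problem on the least number of disjoint pairs in a family of sets of a given size. One of two families is always asymptotically optimal, in agreement with a conjecture of Bollob\'as and Leader.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Three experts are asked for the probability of an event $A$. They work with the same probability space $(\Omega,\calF,\P)$, and the $i$-th expert knows a $\sigma$-field $\calG_i\subset\calF$. The answers $X_i=\P(A\mid\calG_i)$ are called \emph{coherent}, following \cite{DDM}. How far apart coherent predictions can be has been studied in \cite{BPal,BPit,CO,Kr}. If the predictions are independent, a further restriction appears: experts who know nothing about one another cannot all know much about $A$. Independent coherent pairs were characterized in \cite{GKRS}. Extremal problems for such pairs were proposed in \cite[\S5]{BPit} and linked to degrees in bipartite graphs in \cite{Ci,CP}. See \cite{ABST,HST} for the role of independent predictions in economics. Much less is known about three or more experts.

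We will measure how much an expert knows by the variance of the prediction. The resulting question is an old one in extremal set theory. In 1978 Ahlswede and Katona \cite{AK} found the graphs with given numbers of vertices and edges that have the most pairs of adjacent edges. In 1980 Ahlswede \cite{Ahl} asked for the analogue for $k$-element sets. Among families of $e$ such subsets of $[n]=\{1,\dots,n\}$, which have the most intersecting pairs, or equivalently the fewest disjoint pairs? Bollob\'as and Leader \cite{BL} conjectured that, for some $j$ and $r$, an optimal family lies between $\calH_{r,j}$ and $\calH_{r+1,j}$, where
\begin{align*}
\calH_{r,j}=\{E\subset[n]: |E|=k,\ |E\cap[r]|\geq j\}.
\end{align*}
The conjecture was confirmed for small families by Das, Gan and Sudakov \cite{DGS}; see also \cite{BDLST,FKR}, and \cite{GLM} for the closely related problem of maximizing the sum of squares of degrees. To our knowledge, for fixed $k\geq3$ and density bounded away from $0$ and $1$, the problem has been open even asymptotically. We will solve this asymptotic problem for $k=3$.

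For $p\in[0,1]$, let
\begin{align}\label{lam}
\lambda(p)=\sup\Var X_1,
\end{align}
where we allow any probability space, any event $A$ with $\P(A)=p$, and any $\calG_1,\calG_2,\calG_3$ for which $X_1,X_2,X_3$ are independent and identically distributed (i.i.d.). Note that $2\Var X_1=\E(X_1-X_2)^2$ is also the mean square disagreement between two experts. The best earlier estimate that we know is $\lambda(p)\leq p(1-p)/3$, which is the limiting form of Bey's inequality \cite{Bey} for degrees in a hypergraph. Let
\begin{align}\label{defF}
F(p)=\rho^{5/3}-\rho^2,\qquad\text{where }\rho=\max(p,1-p).
\end{align}

\begin{theorem}\label{main}
For all $p\in[0,1]$, we have $\lambda(p)=F(p)$, and the supremum in \eqref{lam} is attained.
\end{theorem}

For a family $\calH$ of triples, let $d(v)$ be the number of its members that contain $v$, and let $I(\calH)$ be the number of unordered pairs of distinct members that intersect.

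\begin{corollary}\label{triples}
Let $0\leq e\leq\binom n3$ and $p=6e/n^3$. Every family $\calH$ of $e$ triples in $[n]$ satisfies
\begin{align}\label{deg}
\sum_{v\in[n]}d(v)^2\leq\frac{n^5}4\left(F(p)+p^2\right).
\end{align}
Uniformly in $e$, the maximum of $I(\calH)$ over such families is
\begin{align*}
\frac{n^5}8\left(F(p)+p^2\right)+O(n^4).
\end{align*}
Up to $O(n^4)$, it is attained by a family between $\calH_{r,3}$ and $\calH_{r+1,3}$ if $p\geq1/2$, and by a family between $\calH_{r,1}$ and $\calH_{r+1,1}$ if $p<1/2$.
\end{corollary}

The theorem also has a dual form, which concerns sums of i.i.d.\ random variables.

\begin{corollary}\label{sums}
Let $\xi_1,\xi_2,\xi_3$ be i.i.d.\ with mean $0$ and variance $1$, and let $S=\xi_1+\xi_2+\xi_3$. For every event $A$ with $\P(A)=p\in(0,1)$,
\begin{align*}
\E(S\bone_A)\leq3\sqrt{F(p)}.
\end{align*}
In particular, $\E|S|\leq25\sqrt5/36$. Both bounds are attained by two-valued variables.
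\end{corollary}

Corollary \ref{triples} does not determine the terms of order $n^4$, so it does not prove the exact form of the Bollob\'as--Leader conjecture. We also do not treat $k\geq4$. It is natural to expect the answer $\rho^{2-1/k}-\rho^2$ for $k$ experts; for $k=2$ this follows from \cite{AK}.

Our strategy is that of Burdzy and Pal \cite{BPal}, who found the sharp bound for the probability that two experts contradict each other. They reduce the $\sigma$-fields to finite partitions. Then they merge classes and move the mass of $A$ between cells, without decreasing the objective, until only a configuration remains that an elementary inequality can handle. We do the same with a three-dimensional array of cells. We replace their explicit algorithm with the choice of a minimal counterexample, and we add one more transformation, which changes the probabilities of the classes. In a configuration that no transformation improves, the sum of two predictions has prescribed averages on a chain of events. These averages turn out to be too far apart for the variance of the sum.

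The main difficulty is already visible in an example. Let each expert toss a fair coin, and let $A$ be the event that heads are in the majority. Then $X_i$ is $1/4$ or $3/4$, and
\begin{align*}
\Var X_1=0.0625,\qquad\text{while}\qquad F(1/2)=0.06498\ldots
\end{align*}
This configuration corresponds to $j=2$ in the conjecture, and nothing similar exists for graphs. It is within four percent of the optimum, so our estimates have to be quite accurate near it.

Before starting the proof, we record the extremal example and the known upper bound. Both will be used later.

\begin{proposition}\label{easy}
For all $p\in[0,1]$,
\begin{align*}
F(p)\leq\lambda(p)\leq p(1-p)/3.
\end{align*}
\end{proposition}

\begin{proof}
Replacing $A$ with $A^c$ does not change the variance, so we may assume that $p\geq1/2$. Let $B_1,B_2,B_3$ be independent events of probability $s=p^{1/3}$. Let $A=B_1\cap B_2\cap B_3$ and $\calG_i=\sigma(B_i)$. Then $X_i=s^2\bone_{B_i}$ and $\Var X_i=s^5-s^6=F(p)$.

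For the upper bound, note that the variables $X_i-p$ are orthogonal and that $\E[(\bone_A-p)(X_i-p)]=\Var X_i$. Hence
\begin{align*}
0\leq\E\Big(\bone_A-p-\sum_{i=1}^3(X_i-p)\Big)^2=p(1-p)-3\Var X_1.&\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{main}}

We will first pass to finite partitions. Then we will describe a minimal counterexample, and finally show that it cannot exist.

\begin{notation}
A \emph{model} with $m$ classes is a pair $\bS=(w,\varphi)$, where $w=(w_1,\dots,w_m)$ is a probability vector and $\varphi_{jkl}\in[0,1]$, $1\leq j,k,l\leq m$, is an array invariant under permutations of the indices. Let
\begin{align*}
x_j=\sum_{k,l}w_kw_l\varphi_{jkl},\qquad p=\sum_jw_jx_j,\qquad Q=\sum_jw_jx_j^2,
\end{align*}
and
\begin{align*}
V=Q-p^2,\qquad\Phi=V-F(p).
\end{align*}
Let $J_1,J_2,J_3$ be independent with distribution $w$, and let $U$ be uniform on $(0,1)$ and independent of them. Put $A=\{U\leq\varphi_{J_1J_2J_3}\}$. Then $X_i=\P(A\mid J_i)=x_{J_i}$ are i.i.d., with mean $p=\P(A)$ and variance $V$.

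The \emph{complement} of $\bS$ is $(w,1-\varphi)$. It has $1-x_j$ and $1-p$ in place of $x_j$ and $p$, and the same $V$ and $\Phi$.
\end{notation}

The first lemma is the analogue of the discretization in \cite{BPal}.

\begin{lemma}\label{finite}
If $\Phi\leq0$ for every model, then $\lambda(p)\leq F(p)$ for every $p$.
\end{lemma}

\begin{proof}
Let $X_i=\P(A\mid\calG_i)$ be i.i.d.\ and fix $N\geq1$. Enumerate those intervals $[\nu/N,(\nu+1)/N)$, $0\leq\nu\leq N$, which contain $X_1$ with positive probability. Let $J_i$ be the number of the interval containing $X_i$, and let $w$ be the distribution of $J_1$. Let $\varphi$ be the average of the array
\begin{align*}
\P(A\mid J_1=j,\,J_2=k,\,J_3=l)
\end{align*}
over the six permutations of its indices. The number $\P(A\mid J_i=j)=\E(X_i\mid J_i=j)$ does not depend on $i$, so it is equal to $x_j$ in the model $(w,\varphi)$. Hence this model has $p=\P(A)$, and $|x_{J_1}-X_1|\leq1/N$ a.s. Thus $\sqrt{\Var X_1}\leq\sqrt{F(p)}+1/N$. Let $N\to\infty$.
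\end{proof}

We will use the function
\begin{align}\label{defc}
c(p)=5p^{2/3}-4p-1=(1-u)(4u^2-u-1),\qquad u=p^{1/3}.
\end{align}
It is concave in $p$, and it is nonnegative on $[1/2,1]$.

\begin{lemma}\label{mono}
Let $G(p)=F(p)+p^2$. The function $G(p)/p^{5/3}$ is nonincreasing on $(0,1]$.
\end{lemma}

\begin{proof}
The function is continuous, and it is equal to $1$ on $[1/2,1]$. For $p<1/2$ we have $G(p)=(1-p)^{5/3}+2p-1$, and therefore
\begin{align*}
pG'(p)-\frac53G(p)=\frac{5-4p-5(1-p)^{2/3}}3=-\frac{c(1-p)}3\leq0.&\qedhere
\end{align*}
\end{proof}

\begin{notation}
From now on we suppose, for contradiction, that some model has $\Phi>0$. Let $m$ be the least number of classes in such a model. The models with $m$ classes form a compact convex set, on which $\Phi$ is continuous. We fix a model $\bS$ that maximizes $\Phi$ on this set. Passing to the complement, if necessary, we assume that $p\geq1/2$.

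Since $V>F(p)\geq0$, we have $m\geq2$ and $p<1$.
\end{notation}

\begin{lemma}\label{reduce}
All $w_j$ are positive, and after relabeling the classes,
\begin{align*}
0<x_1<x_2<\dots<x_m<1.
\end{align*}
\end{lemma}

\begin{proof}
If the assertion fails, we will find a model with $m-1$ classes and $\Phi>0$, contrary to the choice of $m$.

A class with $w_j=0$ can be dropped. So assume that all weights are positive.

If $x_j=x_k$ for some $j\neq k$, merge these two classes. The new array consists of the conditional probabilities of $A$ given the three new labels. The variables $X_i$ do not change, so neither does $\Phi$.

If $x_j=0$, then $\varphi_{jkl}=0$ for all $k,l$. Delete the class $j$ and divide the remaining weights by $s=1-w_j$. Marking the new quantities with primes, we have $x_k=s^2x'_k$ for $k\neq j$. Hence $p=s^3p'$ and $Q=s^5Q'$. By Lemma \ref{mono}, $G(p)\geq s^5G(p')$. Therefore
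\begin{align*}
0<\Phi=Q-G(p)\leq s^5\big(Q'-G(p')\big)=s^5\Phi'.
\end{align*}
This argument did not use $p\geq1/2$. If $x_j=1$, we apply it to the complement.
\end{proof}

Next we use transformations that keep the number of classes. We can move mass into or out of $A$ within a cell, and we can move mass between classes. Let
\begin{align*}
L_j=\{U\leq\varphi_{jJ_2J_3}\},\qquad\text{so that}\qquad\P(L_j)=x_j.
\end{align*}
This is the event that $A$ would occur if the first expert were in class $j$.

\begin{lemma}\label{first}
There are real numbers $t$, $C$ and $D$ with the following properties, where $Y=t-X_2-X_3$.

\smallskip
\noindent(i) $L_1\subset L_2\subset\dots\subset L_m$.

\smallskip
\noindent(ii) For all $j$,
\begin{align}\label{means}
\E(Y\bone_{L_j})=\frac{x_j^2-C}2,\qquad\text{and}\qquad\E Y=t-2p=\frac{1+D-C}2.
\end{align}

\noindent(iii) If $p>1/2$, then $t=\frac52p^{2/3}$, $C=5\Phi$ and $D=5\Phi+c(p)$.

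\smallskip
\noindent(iv) If $p=1/2$, then $C>0$, $D>0$ and $C+D=10V-1/2$.
\end{lemma}

\begin{proof}
\emph{Step 1}. Let $F_+(z)=z^{5/3}-z^2$ and $F_-(z)=F_+(1-z)$. Note that $\gamma_0:=F_+'(1/2)>0$. We claim that there is a number $\gamma$ such that the derivative of $V-\gamma p$ at $\bS$ is nonpositive in the direction of every other model with $m$ classes. Moreover, $\gamma=F_+'(p)$ if $p>1/2$, and $|\gamma|\leq\gamma_0$ if $p=1/2$.

For $p>1/2$ this is the usual condition for a maximum. Suppose that $p=1/2$. Near $\bS$ we have $\Phi=\min\big(V-F_+(p),\,V-F_-(p)\big)$, and the two functions are equal at $\bS$. Consider the pairs of their derivatives in the directions $\bS'-\bS$. These pairs form a convex set that contains $0$. The set misses the open positive quadrant, because $\bS$ is a maximizer. By the separation theorem, some convex combination of the two derivatives is nonpositive in all these directions. This proves the claim, since $F_-'(1/2)=-\gamma_0$.

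Let $t=3p+3\gamma/2$. With $t$ treated as a constant, the function $\Lambda=Q-\frac23tp$ has the same derivative at $\bS$ as $V-\gamma p$.

\medskip
\emph{Step 2}. The derivative of $\Lambda$ in the direction of a symmetric array $\psi$ added to $\varphi$ is
\begin{align*}
\frac23\sum_{j,k,l}w_jw_kw_l\,\psi_{jkl}\,(x_j+x_k+x_l-t).
\end{align*}
All weights are positive. Hence $\varphi_{jkl}=1$ if $x_j+x_k+x_l>t$, and $\varphi_{jkl}=0$ if $x_j+x_k+x_l<t$. In particular, if $\varphi_{jkl}>0$ and $j<m$, then $\varphi_{j+1,k,l}=1$, because $x_{j+1}>x_j$. This proves (i).

\medskip
\emph{Step 3}. Regard $p$ and $Q$ as polynomials in $w$. We have $\partial p/\partial w_j=3x_j$ and
\begin{align*}
\frac{\partial Q}{\partial w_j}=x_j^2+4\sum_{k,l}w_kw_l\varphi_{jkl}x_k=x_j^2+2\E\big((X_2+X_3)\bone_{L_j}\big).
\end{align*}
Thus $\partial\Lambda/\partial w_j=x_j^2-2\E(Y\bone_{L_j})$. Since $w$ is in the interior of the simplex, this number does not depend on $j$. We call it $C$, and we put $D=C+2t-4p-1$. This gives (ii).

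\medskip
\emph{Step 4}. We have $\E(X_2\bone_A)=\E(X_3\bone_A)=Q$, so
\begin{align*}
\sum_jw_j\E(Y\bone_{L_j})=\E(Y\bone_A)=tp-2Q.
\end{align*}
Averaging the first formula in \eqref{means} over $j$ now gives $C=5Q-2tp$. In terms of $\gamma$,
\begin{align*}
C=5V-p^2-3\gamma p,\qquad D=5V-(1-p)^2+3\gamma(1-p).
\end{align*}
Note the identity $z^2+3zF_+'(z)=5F_+(z)$. If $p>1/2$, then $\gamma=\frac53p^{2/3}-2p$, and (iii) follows. If $p=1/2$, then $C+D=10V-1/2$, and both $C$ and $D$ are at least $5V-\frac14-\frac32\gamma_0=5\Phi$. This proves (iv).
\end{proof}

\begin{notation}
Let
\begin{align*}
a=x_1,\qquad b=x_m,\qquad\beta=1-b,\qquad\ell=b-a.
\end{align*}
These numbers are positive by Lemma \ref{reduce}, and $a<p<b$. Let
\begin{align}\label{defW}
W=\E\big((X_1-a)(b-X_1)\big)=(p-a)(b-p)-V\geq0.
\end{align}
Since $(p-a)(b-p)\leq\ell^2/4$, we have
\begin{align}\label{ell}
\ell^2\geq4V.
\end{align}
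The events $L_1$, $L_m\setminus L_1$ and $L_m^c$ have probabilities $a$, $\ell$ and $\beta$. By \eqref{means}, the averages of $Y$ over these events are, respectively,
\begin{align}\label{three}
\frac a2-\frac C{2a},\qquad\frac{a+b}2,\qquad1-\frac\beta2+\frac D{2\beta}.
\end{align}
Let $Z$ be the conditional expectation of $Y$ given these three events.
\end{notation}

So far we have not used the fact that $Y$ is built from two independent copies of $X_1$, except in computing derivatives. The next lemma compares \eqref{three} with the range and the variance of $Y$.

\begin{lemma}\label{key}
We have
\begin{align}
t&\leq2b+\frac a2-\frac C{2a},\label{R1}\\
t&\geq2a+1-\frac\beta2+\frac D{2\beta},\label{R2}\\
8V&\geq4\Var Z+\ell W.\label{var}
\end{align}
\end{lemma}

\begin{proof}
The variable $Y$ takes values in $[t-2b,\,t-2a]$. So do the first and the last averages in \eqref{three}. This gives \eqref{R1} and \eqref{R2}.

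For $1<j<m$, split $L_m\setminus L_1$ into $L_j\setminus L_1$ and $L_m\setminus L_j$. These events have probabilities $x_j-a$ and $b-x_j$. By \eqref{means}, the averages of $Y$ over them are $(a+x_j)/2$ and $(x_j+b)/2$, which differ by $\ell/2$. The refinement increases the variance of the conditional expectation of $Y$ by
\begin{align*}
\frac{(x_j-a)(b-x_j)}\ell\cdot\frac{\ell^2}4.
\end{align*}
Consequently,
\begin{align*}
2V=\Var Y\geq\Var Z+\frac\ell4(x_j-a)(b-x_j).
\end{align*}
This also holds for $j=1$ and $j=m$, where the last term vanishes. Averaging with the weights $w_j$ gives \eqref{var}.
\end{proof}

For the majority example of Section \ref{intro}, formulas \eqref{means} hold with $t=3/2$ and $C=D=1/16$, and all three inequalities in Lemma \ref{key} are equalities. It remains to check that the inequalities are inconsistent with $\Phi>0$.

\begin{lemma}\label{half}
We cannot have $p=1/2$.
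\end{lemma}

\begin{proof}
Suppose that $p=1/2$, and let
\begin{align*}
K=C+D=10V-\tfrac12,\qquad\sigma=a+\beta=1-\ell,\qquad\Delta=|a-\beta|.
\end{align*}

\emph{Step 1}. We have $V>F(1/2)>0.0649$, and $V\leq1/12$ by Proposition \ref{easy}. Together with \eqref{ell}, this gives
\begin{align}\label{range}
0.149<K\leq1/3,\qquad\sigma<0.491.
\end{align}
By \eqref{means}, $t=(3+D-C)/2$. Since $a,\beta<1/2$ and $C,D>0$, we have $C/(2a)\geq C$ and $D/(2\beta)\geq D$. Hence \eqref{R1} and \eqref{R2} yield
\begin{align*}
4\beta-a\leq1-K,\qquad4a-\beta\leq1-K.
\end{align*}
The larger of the two left hand sides is $(3\sigma+5\Delta)/2$. Therefore
\begin{align}\label{Delta}
\Delta\leq\min(\sigma,\ 0.3404-0.6\,\sigma).
\end{align}

\medskip
\emph{Step 2}. By \eqref{three}, the variable $2Z-1$ takes the values
\begin{align*}
-1-\frac{C-a^2}a,\qquad a-\beta,\qquad1+\frac{D-\beta^2}\beta
\end{align*}
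with probabilities $a$, $\ell$ and $\beta$. Its mean is $D-C$. Let
\begin{align*}
z=(C-a^2)+(D-\beta^2)=K-(\sigma^2+\Delta^2)/2.
\end{align*}
Using the Cauchy--Schwarz inequality and $|D-C|\leq K$, we obtain
\begin{align*}
4\Var Z&=\sigma+2z+\frac{(C-a^2)^2}a+\frac{(D-\beta^2)^2}\beta+\ell\Delta^2-(D-C)^2\\
&\geq\sigma+2z+\frac{z^2}\sigma+\ell\Delta^2-K^2.
\end{align*}
By \eqref{defW}, $W=(\ell^2-\Delta^2)/4-V$. We substitute these formulas and $\ell=1-\sigma$ in \eqref{var}. The result is
\begin{align*}
0\geq\big[2K-K^2-(9-\sigma)V\big]+\frac{1+\sigma-\sigma^2-\sigma^3}4-\frac{1+3\sigma}4\Delta^2+\frac{z^2}\sigma.
\end{align*}
Since $V=(2K+1)/20$, the expression in brackets is increasing in $K$ on $[0,1/3]$. At $K=0.149$ it is equal to $-0.308301+0.0649\,\sigma$. Hence $H\leq0$, where
\begin{align*}
H=-0.0584+0.3149\,\sigma-\frac{\sigma^2+\sigma^3}4-\frac{1+3\sigma}4\Delta^2+\frac{z^2}\sigma.
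\end{align*}

\medskip
\emph{Step 3}. We will show that $H>0$. Suppose first that $0.4\leq\sigma<0.491$. We drop the last term of $H$, and we use \eqref{Delta} and $(1+3\sigma)/4\leq0.62$. This gives
\begin{align*}
H\geq-0.0584+0.3149\,\sigma-\frac{\sigma^2+\sigma^3}4-0.62\,(0.3404-0.6\,\sigma)^2.
\end{align*}
The right hand side is concave in $\sigma$, and it exceeds $0.005$ at both $\sigma=0.4$ and $\sigma=0.491$.

Now suppose that $\sigma\leq0.4$. Since $(z-0.3\,\sigma)^2\geq0$, we have
\begin{align*}
z^2/\sigma\geq0.6\,z-0.09\,\sigma\geq0.0894-0.3\,\sigma^2-0.3\,\Delta^2-0.09\,\sigma.
\end{align*}
Therefore
\begin{align*}
H\geq0.031+0.2249\,\sigma-0.55\,\sigma^2-0.25\,\sigma^3-0.85\,\Delta^2.
\end{align*}
On $[0,0.2]$ we replace $\Delta$ with $\sigma$. We get a concave function whose values at the endpoints are $0.031$ and $0.0179\ldots$ On $[0.2,0.4]$ we replace $\Delta$ with $0.3404-0.6\,\sigma$. We get a concave function whose values at the endpoints are $0.0106\ldots$ and $0.0083\ldots$

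Thus $H>0$ in all cases, which contradicts Step 2.
\end{proof}

\begin{lemma}\label{large}
We cannot have $p>1/2$.
\end{lemma}

\begin{proof}
Suppose that $p>1/2$. Write $u=p^{1/3}$ and $c=c(p)$. By Lemma \ref{first}(iii),
\begin{align*}
t=\tfrac52u^2=2p+\tfrac12(1+c),\qquad C=5\Phi>0,\qquad D=c+5\Phi.
\end{align*}

\emph{Step 1}. Assume that $0.86\leq u<1$. By \eqref{R1}, $a\geq2t-4+4\beta$. Then \eqref{R2} gives
\begin{align*}
c<D\leq\beta\,(2t-2+\beta-4a)\leq\beta\,(14-15u^2-15\beta).
\end{align*}
We have $14-15u^2\leq21(1-u)$, because $15u^2-21u+7$ is positive and increasing for $u\geq0.86$. Hence
\begin{align*}
c<\beta\,\big(21(1-u)-15\beta\big)\leq\frac{441}{60}(1-u)^2\leq1.029\,(1-u).
\end{align*}
On the other hand, $c\geq1.0984\,(1-u)$ by \eqref{defc}. This is a contradiction.

\medskip
\emph{Step 2}. Assume from now on that $1/2<p<0.86^3$. The functions $c$ and $F$ are concave on this interval. Their values at the endpoints show that $c>0.149$ and $F(p)>0.0649$. Also,
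\begin{align*}
F(p)=u^5(1-u)\leq(5/6)^5/6<0.067.
\end{align*}
By \eqref{R1}, $b\geq t/2-a/4=p+(1+c-a)/4$. Together with \eqref{ell}, this gives
\begin{align}\label{bl}
b-p\geq0.287-a/4,\qquad b\geq0.787-a/4,\qquad\ell=b-a>0.509.
\end{align}
The last two inequalities imply that $5b>4\cdot0.787+0.509$, so $b>0.73$.

We compute $\Var Z$ by conditioning first on $L_m$. By \eqref{means} and \eqref{three}, the averages of $Y$ over $L_m^c$ and $L_m$ differ by $\frac12\left(1+D/\beta+C/b\right)$. The averages over $L_m\setminus L_1$ and $L_1$ differ by at least $b/2$. Hence
\begin{align*}
4\Var Z\geq b\beta\left(1+\frac D\beta+\frac Cb\right)^2+\frac{a\ell}b\,b^2
=\frac{\big(b(\beta+c)+5\Phi\big)^2}{b\beta}+ab\ell.
\end{align*}
The first term on the right is at least $T(b)+10\Phi$, where
\begin{align*}
T(b)=\frac{b\,(\beta+0.149)^2}\beta,\qquad\beta=1-b.
\end{align*}
Since $8V=8F(p)+8\Phi<0.536+8\Phi$, inequality \eqref{var} gives
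\begin{align}\label{last}
T(b)+ab\ell+(\ell W+2\Phi)<0.536.
\end{align}
The function $T$ is increasing. Indeed, by the inequality of arithmetic and geometric means,
\begin{align*}
T'(b)=2\beta+\frac{0.149^2}{\beta^2}-0.702\geq3\cdot0.149^{2/3}-0.702>0.
\end{align*}

\medskip
\emph{Step 3}. Suppose that $a\geq0.15$. If $a\geq0.18$, then $a\ell>0.18\cdot0.509>0.0899$. If $a\leq0.18$, then by \eqref{bl},
\begin{align*}
a\ell\geq a\,(0.787-1.25\,a)\geq0.15\cdot0.5995>0.0899.
\end{align*}
In both cases, the left hand side of \eqref{last} is greater than
\begin{align*}
T(0.73)+0.73\cdot0.0899>0.4746+0.0656=0.5402.
\end{align*}
This contradicts \eqref{last}.

Finally, suppose that $a<0.15$. Then $b>0.749$, so $T(b)>0.4774$. By \eqref{defW} and \eqref{bl}, and because $\ell\leq1$,
\begin{align*}
\ell W+2\Phi&\geq\ell\,\big((p-a)(b-p)-F(p)\big)\\
&\geq\ell\,\big((0.5-a)(0.287-a/4)-0.067\big)\geq\ell\,(0.0765-0.412\,a).
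\end{align*}
Adding $ab\ell\geq0.749\,a\ell$, we obtain
\begin{align*}
ab\ell+\ell W+2\Phi\geq(0.787-1.25\,a)(0.0765+0.337\,a)\geq0.787\cdot0.0765>0.0602.
\end{align*}
The left hand side of \eqref{last} is therefore greater than $0.5376$. This again contradicts \eqref{last}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If some model had $\Phi>0$, the model $\bS$ chosen above would have $p\geq1/2$. Lemmas \ref{half} and \ref{large} exclude this. Hence $\Phi\leq0$ for all models, and $\lambda(p)\leq F(p)$ by Lemma \ref{finite}. The example in Proposition \ref{easy} attains this bound.
\end{proof}

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{triples}]
Consider the model with $n$ classes of weight $1/n$ in which $\varphi_{jkl}=1$ if $\{j,k,l\}\in\calH$, and $\varphi_{jkl}=0$ otherwise. Then $x_v=2d(v)/n^2$, $p=6e/n^3$ and $Q=4n^{-5}\sum_vd(v)^2$. So \eqref{deg} is the inequality $\Phi\leq0$.

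The sum $\sum_vd(v)^2$ is equal to the sum of $|E\cap E'|$ over ordered pairs of members of $\calH$. At most $3ne$ such pairs have two or more common points. Hence
\begin{align*}
\sum_vd(v)^2=2I(\calH)+O(n^4).
\end{align*}
It remains to show that the stated families attain \eqref{deg} up to $O(n^4)$.

Given $0\leq e'\leq\binom n3$, choose $r<n$ with $\binom r3\leq e'\leq\binom{r+1}3$. Let $\calH'$ be a family of $e'$ triples between $\calH_{r,3}$ and $\calH_{r+1,3}$, let $d'$ denote its degrees, and let $p'=6e'/n^3$. Since $6e'\leq(r+1)^3$,
\begin{align*}
\sum_vd'(v)^2\geq\frac{r^5}4-O(n^4)\geq\frac{n^5}4(p')^{5/3}-O(n^4).
\end{align*}
If $p\geq1/2$, we take $e'=e$ and $\calH=\calH'$.

If $p<1/2$, we take $e'=\binom n3-e$ and let $\calH$ consist of the triples that are not in $\calH'$. After the order of $[n]$ is reversed, $\calH$ lies between $\calH_{n-r-1,1}$ and $\calH_{n-r,1}$. We have $d(v)=\binom{n-1}2-d'(v)$ and $\sum_vd'(v)=3e'$, so
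\begin{align*}
\sum_vd(v)^2\geq\frac{n^5}4\left(1-2p'+(p')^{5/3}\right)-O(n^4).
\end{align*}
Since $p'=1-p+O(1/n)$, the expression in parentheses is $F(p)+p^2+O(1/n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sums}]
Let $\varphi(\xi_1,\xi_2,\xi_3)$ be the average of $\P(A\mid\xi_1,\xi_2,\xi_3)$ over the permutations of its arguments. On an enlarged probability space, let $A'=\{U\leq\varphi(\xi_1,\xi_2,\xi_3)\}$, where $U$ is an independent uniform variable. Then $\P(A')=p$ and $\E(S\bone_{A'})=\E(S\bone_A)$, and the variables $X_i=\P(A'\mid\xi_i)$ are i.i.d. By the Cauchy--Schwarz inequality and Theorem \ref{main},
\begin{align*}
\E(S\bone_A)=3\E\big(\xi_1(X_1-p)\big)\leq3\sqrt{F(p)}.
\end{align*}
Equality holds for the example in Proposition \ref{easy}, with $\xi_i=(X_i-p)/\sqrt{F(p)}$.

Finally, $\E|S|=2\max_A\E(S\bone_A)$, and the maximum of $F$ is $(5/6)^5/6$. This gives $\E|S|\leq25\sqrt5/36$, with equality for the same example with $p=(5/6)^3$.
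\end{proof}

\section{Acknowledgments}

The plan of the proof, including the discretization, the merging of classes and the rearrangement of $A$ into a staircase, comes from \cite{BPal}. Varying the weights of the classes is the method of Motzkin and Straus \cite{MS}. Related reductions for graphs appear in \cite{AK,BlP,RW}. The role of threshold sets for independent predictions goes back to \cite{GKRS}; see also \cite{HST}. Proposition \ref{easy} is standard.

\end{document}
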